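\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\A{\mathbb{A}}
\newcommand\bA{\mathbf{A}}
\DeclareMathOperator{\cp}{cap}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{A sharp capacitary bound for all the eigenvalues\\ of the Dirichlet-Laplacian in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We ask how much a hole of given capacity can raise an eigenvalue of the Dirichlet-Laplacian. Let $\Omega$ be any bounded open subset of $\R^d$, $d\ge2$, let $K$ be any compact set, and let $N\ge1$. Let $B_R$ be the ball whose first eigenvalue is $\lambda_N(\Omega)$, and let $B_r$ be the concentric ball with the same capacity as $K$. We prove that $\lambda_N(\Omega\setminus K)\le\lambda_1(B_R\setminus\overline{B_r})$ whenever $r<R$, and we study the case of equality. In $\R^3$ this says that a hole of capacitary radius $r$ shortens the wavelength of every mode of every domain by at most $2r$. The result extends to magnetic Schr\"odinger operators and to repulsive potentials of given scattering length. For $N=1$ we also obtain the sharp bound in terms of the condenser capacity. The passage from $N=1$ to all $N$ rests on a transfer principle which involves no loss.

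\section{Introduction}

Our subject is the largest effect that a hole can have on the spectrum of the Dirichlet-Laplacian. For a bounded open set $\Omega\subseteq\R^d$, $d\ge2$, we write $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ for the eigenvalues, repeated according to multiplicity. The hole is a compact set $K\subseteq\R^d$, which need not be contained in $\Omega$. No regularity is assumed on either set.

The size of $K$ is measured by its capacity. We set
\[
\Gamma(s)\equiv\log s\quad\text{if }d=2\,,\qquad \Gamma(s)\equiv-\frac{s^{2-d}}{d-2}\quad\text{if }d\ge3\,,
\]
and we define $\cp(K)\ge0$ by
\begin{equation}\label{eq:cap}
\Gamma(\cp(K))=\sup_\mu\iint\Gamma(|x-y|)\,d\mu(x)\,d\mu(y)\,,
\end{equation}
where $\mu$ runs over the probability measures on $K$. Thus $\cp(K)$ is the radius of the ball with the same logarithmic ($d=2$) or Newtonian ($d\ge3$) capacity as $K$. Sets of zero capacity are called polar.

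\subsection{Capacity and the shift of the eigenvalues}

In 1948 Samarski\u\i\ \cite{Sa48} showed that a small hole in a domain of $\R^3$ raises $\lambda_N$ by at most $4\pi\kappa_N^2\cp(K)$, up to higher order terms. Here $\kappa_N$ is the maximum on the hole of the normalized eigenfunction. Rauch and Taylor \cite{RaTa75} proved that the eigenvalues are continuous with respect to capacity, and Taylor \cite{Ta76} studied the analogous role of the scattering length for positive potentials.

For a fixed domain and a shrinking hole, the shift is now known very precisely. We refer to Ozawa \cite{Oz81}, Maz'ya, Nazarov, and Plamenevski\u\i\ \cite{MNP84}, Flucher \cite{Fl95}, Courtois \cite{Co95}, and Abatangelo, Felli, Hillairet, and L\'ena \cite{AFHL19}. Abatangelo, Bonnaillie-No\"el, L\'ena, and Musolino \cite{ABLM21} showed how the leading term depends on the eigenfunction and on the shape of a planar hole, and they raised the question of optimal shapes and positions. Multiple eigenvalues and higher dimensions are treated in \cite{ALM22,ALM24}.

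Upper bounds for holes of fixed small capacity were given by McGillivray \cite{Mc96}, Noll \cite{No99}, and Bertrand and Colbois \cite{BeCo06}, with constants depending on the domain or on its eigenfunctions. Maz'ya and Shubin \cite{MaSh05} obtained universal capacitary bounds for $\lambda_1$, with constants which are not optimal. An exact result is known when $N=1$ and both $\Omega$ and $K$ are balls: the concentric position gives the largest eigenvalue (cf.\ Hersch \cite{He63}, Harrell, Kr\"oger, and Kurata \cite{HKK01}, and Kesavan \cite{Ke03}).

\subsection{The sharp bound}

We let the domain, the hole, and the index all be arbitrary, and we show that a single radial configuration dominates. We denote by $B_s$ the open ball of radius $s$ centered at $0$, and we set $\A(r,R)\equiv B_R\setminus\overline{B_r}$.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^d$ be a nonempty bounded open set, let $K\subseteq\R^d$ be compact, and let $N\ge1$. Define $r$ and $R$ by
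\[
r=\cp(K)\,,\qquad\lambda_1(B_R)=\lambda_N(\Omega)\,,
\]
and assume that $0<r<R$. Then
\begin{equation}\label{eq:main}
\lambda_N(\Omega\setminus K)\le\lambda_1(\A(r,R))\,.
\end{equation}
If $\Omega$ and $\R^d\setminus K$ are connected, equality holds if and only if $N=1$ and, up to polar sets, $\Omega$ and $K$ are concentric balls.
\end{theorem}

If $r=0$ the spectrum does not change. If $r\ge R$ there is no bound already for $N=1$, since $K$ may contain $\Omega$.

\begin{rem}\label{rem:sharp}
For $N=1$ the bound is attained for all $r<R$. For $N\ge2$ it is attained whenever $\lambda_1(\A(r,R))\le\lambda_2(B_R)$, which in $\R^3$ means $r/R\le0.3008\ldots$ Indeed, take for $\Omega$ the union of $N$ disjoint balls of radius $R$, and remove a concentric ball of radius $r$ from one of them. By joining the balls with thin channels, one sees that in this range \eqref{eq:main} cannot be improved for connected sets either.
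\end{rem}

For the holes $p+\varepsilon\overline\omega$ considered in \cite{ABLM21} we have $r=\varepsilon\cp(\overline\omega)$. Hence \eqref{eq:main} bounds the eigenvalue for all positions $p$ at once, with no remainder term. Since $\cp(K)\le\frac12\operatorname{diam}K$ in the plane, the disk is also extremal among planar holes of given diameter.

In $\R^3$ we have $\lambda_1(B_R)=\pi^2/R^2$ and $\lambda_1(\A(r,R))=\pi^2/(R-r)^2$, and the theorem becomes a Lipschitz estimate for the whole spectrum.

\begin{cor}\label{cor:3d}
Let $\Omega_1,\Omega_2\subseteq\R^3$ be nonempty bounded open sets which coincide outside a compact set $K$. Then
\[
\bigg|\frac1{\sqrt{\lambda_N(\Omega_1)}}-\frac1{\sqrt{\lambda_N(\Omega_2)}}\bigg|\le\frac{\cp(K)}{\pi}\qquad\forall N\ge1\,.
\]
For each $N$ the constant $1/\pi$ is the best possible.
\end{cor}

Indeed, $\lambda_N(\Omega_2)\le\lambda_N(\Omega_1\setminus K)$. With $R=\pi\lambda_N(\Omega_1)^{-1/2}$ we get $\pi\lambda_N(\Omega_2)^{-1/2}\ge R-r$, which is trivially true also if $r\ge R$. Then we exchange the two sets. Optimality follows from Remark \ref{rem:sharp}.

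The inequality is not tied to the Laplacian. Let $\bA\in L^\infty_{\rm loc}(\Omega,\R^d)$ and $0\le V\in L^\infty_{\rm loc}(\Omega)$. We denote by $\lambda_N(\Omega;\bA,V)$ the $N$-th min-max value on $C_c^\infty(\Omega)$ of
\[
q_{\bA,V}(u)\equiv\int_\Omega|(\nabla-i\bA)u|^2+V|u|^2\,dx\,.
\]
We omit $\bA$ from the notation when it is zero. This class contains the Aharonov--Bohm operators, once the poles are removed from $\Omega$.

We also allow penetrable holes. By an \emph{obstacle} we mean a pair $(K,W)$ of one of the following two types.
\begin{itemize}
\item $K$ is a nonpolar compact set and $W=0$. The \emph{radius} of the obstacle is $\cp(K)$.
\item $K=\emptyset$ and $W\ge0$ is a nonzero bounded potential with compact support. The \emph{radius} of the obstacle is the scattering length of $W$ (cf.\ Section \ref{ss:pot}).
\end{itemize}

\begin{theorem}\label{thm:general}
Let $\Omega$, $\bA$, $V$ be as above and let $N\ge1$. Let $(K,W)$ be an obstacle of radius $r$. If $\lambda_1(B_R)=\lambda_N(\Omega;\bA,V)$ and $r<R$, then
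\[
\lambda_N(\Omega\setminus K;\bA,V+W)\le\lambda_1(\A(r,R))\,.
\]
\end{theorem}

Finally, if $K\subseteq\Omega$ one can use the condenser capacity $\mathrm{Cap}_\Omega(K)$. This is the infimum of $\int|\nabla f|^2\,dx$ over the functions $f\in C_c^\infty(\Omega)$ equal to $1$ near $K$. For the first eigenvalue we then obtain a sharp bound with no restriction on the size of the hole.

\begin{theorem}\label{thm:cond}
Let $\Omega$ be a bounded open set and let $K\subseteq\Omega$ be a nonpolar compact set. Define $0<r<R$ by
\[
\lambda_1(B_R)=\lambda_1(\Omega)\,,\qquad\mathrm{Cap}_{B_R}(\overline{B_r})=\mathrm{Cap}_\Omega(K)\,.
\]
Then $\lambda_1(\Omega\setminus K)\le\lambda_1(\A(r,R))$.
\end{theorem}

For $d=2$ and $d=3$, respectively, this reads
\[
\frac{\lambda_1(\Omega\setminus K)}{\lambda_1(\Omega)}\le\frac{\lambda_1\big(\A(e^{-2\pi/\mathrm{Cap}_\Omega(K)},1)\big)}{\lambda_1(B_1)}\,,\qquad
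\sqrt{\lambda_1(\Omega\setminus K)}\le\sqrt{\lambda_1(\Omega)}+\frac{\lambda_1(\Omega)\,\mathrm{Cap}_\Omega(K)}{4\pi^2}\,.
\]
We leave two questions open: whether Theorem \ref{thm:cond} holds for $N\ge2$, and what the best bound is for $N\ge2$ outside the range of Remark \ref{rem:sharp}.

\subsection{The method}

We cut the shell along the sphere $\partial B_\rho$ on which its ground state is maximal, as in Hersch \cite{He63}, and we treat the two parts separately. Let $\Lambda$ be the first eigenvalue of the shell.

The inner part of the ground state is transplanted to the level sets of the equilibrium potential of $K$, in the manner of P\'olya and Szeg\H o \cite{PoSz51} and Hersch \cite{He69}. This gives a cut-off function $h$ whose cost is at most $\Lambda|B_\rho|$.

The outer part is replaced by the solution $g$ of a constrained problem in the domain, and we show that it yields a gain of at least $\Lambda|B_\rho|$. Here we adapt the comparison arguments of Talenti \cite{Tal76} and Chiti \cite{Ch82}. We also follow Kohler-Jobin's idea \cite{KJ81} of proving that the radius of a comparison ball is monotone in a parameter (see \cite{Am26} for recent work on these inequalities). The function $\min(g,h)$ then proves the theorem for $N=1$.

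Rearrangements do not act on higher eigenfunctions, so a different argument is needed for $N\ge2$. We show by convex duality that the bound for ground states, if it is known for all subdomains and all nonnegative potentials, produces one cut-off function which works for a whole $N$-dimensional space. The classical ingredients are the Hoffmann-Ostenhof inequality \cite{HO77} and the convexity of $\int|\nabla\chi|^2\,dx$ in $\chi^2$ (cf.\ Benguria, Brezis, and Lieb \cite{BBL81}).

\subsection{Organization of the paper}

Section \ref{sec2} collects preliminaries. The inner and outer estimates occupy Sections \ref{sec3} and \ref{sec4}, and they are combined in Section \ref{sec5}. Section \ref{sec6} contains the transfer principle and the proof of Theorem \ref{thm:general}. We treat the case of equality in Section \ref{sec7} and the condenser capacity in Section \ref{sec8}.

\section{Preliminaries}\label{sec2}

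We write $|E|$ for the Lebesgue measure of $E$, $\sigma$ for the area of the unit sphere, and $j\equiv\sqrt{\lambda_1(B_1)}$. Functions of $H^1_0$ are extended by zero, and integrals with no indicated domain are over $\R^d$. For quasi-continuity and for the description of $H_0^1$ by vanishing quasi-everywhere (q.e.), we refer to \cite[Chap.~3]{HePi18}.

\subsection{The potential of an obstacle}\label{ss:pot}

Let $K$ be a nonpolar compact set and let $r=\cp(K)$. We recall some classical facts (cf.\ Landkof \cite[Chap.~II]{La72}). The supremum in \eqref{eq:cap} is attained by a unique measure $\mu$, which does not charge polar sets. The function
\[
G(x)\equiv\int\Gamma(|x-y|)\,d\mu(y)-\Gamma(r)
\]
is nonnegative, quasi-continuous, and of class $H^1_{\rm loc}(\R^d)$. It is harmonic off the support of $\mu$, it vanishes q.e.\ on $K$, and
\begin{equation}\label{eq:Ginf}
G(x)=\Gamma(|x|)-\Gamma(r)+O(|x|^{1-d})\qquad\text{as }|x|\to\infty\,.
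\end{equation}

If the obstacle is a potential $W$, the equation $\Delta G=WG$ has a positive solution satisfying \eqref{eq:Ginf} for some $r>0$. This number is the scattering length of $W$. For $d\ge3$, $G$ is a multiple of the solution which tends to $1$ at infinity. For $d=2$, it is a multiple of the Green function of $-\Delta+W$ with pole at infinity.

In both cases we set $T\equiv\Gamma(+\infty)-\Gamma(r)\in\,]0,+\infty]$, so that $G\to T$ at infinity. Let $F$ be Lipschitz, with $F(0)=0$, and constant on $[t_1,+\infty[$ for some $t_1<T$. We test the equation of $G$ with $\eta F(G)\in H^1_0(\R^d\setminus K)$, where $\eta\in C_c^\infty(\R^d)$ equals $1$ on a large ball. By \eqref{eq:Ginf} the flux of $G$ at infinity is $\sigma$, that is, $\int\nabla G\cdot\nabla\eta\,dx=-\sigma$. Hence
\begin{equation}\label{eq:flux}
\int F'(G)|\nabla G|^2\,dx+\int W\,G\,F(G)\,dx=\sigma F(t_1)\,.
\end{equation}

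\subsection{An inequality for level sets}

We use the isoperimetric inequality in the following standard form.

\begin{lem}\label{lem:level}
Let $v\in H^1_{\rm loc}(\R^d)$. Assume that, for all $t$ in an open interval, $|\{v>t\}|=|B_{s(t)}|$ with $0<s(t)<+\infty$, and
\[
\limsup_{\delta\to0^+}\frac1\delta\int_{\{t<v<t+\delta\}}|\nabla v|^2\,dx\le\varphi(t)<+\infty\,.
\]
Then $\sigma s(t)^{d-1}\le|s'(t)|\,\varphi(t)$ for almost every $t$ in this interval.
\end{lem}

\begin{proof}
The isoperimetric inequality, the coarea formula, and the Cauchy--Schwarz inequality give
\[
\big(\delta\sigma s(t+\delta)^{d-1}\big)^2\le\Big(\int_{\{t<v<t+\delta\}}|\nabla v|\,dx\Big)^2\le\big(|B_{s(t)}|-|B_{s(t+\delta)}|\big)\int_{\{t<v<t+\delta\}}|\nabla v|^2\,dx\,.
\]
We divide by $\delta^2$ and let $\delta\to0^+$ at a point where the monotone function $s$ is differentiable.
\end{proof}

\subsection{Radial solutions}\label{ss:radial}

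For $\lambda>0$ and $a\ge0$, let $y=y_{\lambda,a}$ be equal to $1$ on $[0,a]$ and solve
\[
(s^{d-1}y')'+\lambda s^{d-1}y=0\quad\text{for }s>a\,,\qquad y(a)=1\,,\quad y'(a)=0\,.
\]
This equation of Bessel type is oscillatory. We denote by $b(\lambda,a)$ the first zero of $y$, which is simple, and we set
\[
M(\lambda,a)\equiv\int_{B_{b(\lambda,a)}}y_{\lambda,a}(|x|)^2\,dx\,.
\]
The functions $b$ and $M$ are smooth for $a>0$. They are continuous up to $a=0$, as one sees from the Volterra equation
\[
y(s)=1-\lambda\int_a^s\tau^{1-d}\int_a^\tau\theta^{d-1}y(\theta)\,d\theta\,d\tau\,.
\]
Moreover, $b(\lambda,0)=j/\sqrt\lambda$.

\begin{lem}\label{lem:radial}
For $\lambda,a>0$ we have the identity between differentials
\begin{equation}\label{eq:db}
\sigma b^{d-1}y'(b)^2\,\mathrm{d}b=\mathrm{d}\big(\lambda|B_a|\big)-M\,\mathrm{d}\lambda\,.
\end{equation}
In particular, $b$ is strictly increasing in $a$.
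\end{lem}

\begin{proof}
Let a dot denote the derivative along a curve in the $(\lambda,a)$-plane. On $]a,b[$ we have
\[
\big(s^{d-1}(y'\dot y-y\dot y')\big)'=\dot\lambda\,s^{d-1}y^2\,.
\]
The boundary conditions give $\dot y(b)=-y'(b)\dot b$ and $\dot y'(a)=\lambda\dot a$. Integrating, we find
\[
-b^{d-1}y'(b)^2\,\dot b+\lambda a^{d-1}\dot a=\dot\lambda\int_a^by^2s^{d-1}\,ds\,.
\]
Multiplication by $\sigma$ gives \eqref{eq:db}.
\end{proof}

Given $0<r<R$, we use the following notation in the rest of the paper. We set $\Lambda\equiv\lambda_1(\A(r,R))$, and we let $z(|x|)$ be the positive first eigenfunction of $\A(r,R)$ with maximum $1$. Since $s^{d-1}z'$ is strictly decreasing, $z$ has a unique critical point $\rho\in\,]r,R[$. Then $z=y_{\Lambda,\rho}$ on $[\rho,R]$, and
\begin{equation}\label{eq:rho}
b(\Lambda,\rho)=R\,,\qquad\int_{\A(r,\rho)}|\nabla z|^2\,dx=\Lambda\int_{\A(r,\rho)}z^2\,dx\,.
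\end{equation}
We define $s_*(t)$ by $\Gamma(s_*(t))=\Gamma(r)+t$, so that $s_*'=s_*^{d-1}$. Finally, we set
\[
t_0\equiv\Gamma(\rho)-\Gamma(r)\,,\qquad H(t)\equiv\begin{cases}z(s_*(t))&\text{if }0\le t\le t_0\,,\\ 1&\text{if }t\ge t_0\,.\end{cases}
\]
The function $H$ is Lipschitz, $H(0)=0$, and $H'>0$ on $]0,t_0[$. By a change of variable and \eqref{eq:rho},
\begin{equation}\label{eq:H}
\sigma\int_0^{t_0}H'^2\,dt=\Lambda\int_{\A(r,\rho)}z^2\,dx\,,\qquad
\int_0^{t_0}(H^2)'(t)\,|B_{s_*(t)}|\,dt=|B_\rho|-\int_{\A(r,\rho)}z^2\,dx\,.
\end{equation}

\section{Upper bound for the cost of the obstacle}\label{sec3}

We first construct a cut-off function which depends on the obstacle and on $R$, but not on the domain.

\begin{prop}\label{prop:inner}
Let $(K,W)$ be an obstacle of radius $r<R$, and let $h\equiv H(G)$. Then $h\in H^1_{\rm loc}(\R^d)$, $0\le h\le1$, $h=0$ q.e.\ on $K$, and
\begin{equation}\label{eq:inner}
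E(h)\equiv\int|\nabla h|^2+Wh^2+\Lambda(1-h^2)\,dx\le\Lambda|B_\rho|\,.
\end{equation}
If equality holds, then $|\{G<t_0\}|=|B_\rho|$.
\end{prop}

\begin{proof}
The first three properties follow from those of $G$. Let $F(t)\equiv\int_0^tH'^2$. By the Cauchy--Schwarz inequality, $H(t)^2\le tF(t)$. Hence \eqref{eq:flux} gives
\begin{equation}\label{eq:in1}
\int|\nabla h|^2+Wh^2\,dx\le\sigma\int_0^{t_0}H'^2\,dt\,.
\end{equation}

For $0<t<T$ we define $s(t)$ by $|\{G<t\}|=|B_{s(t)}|$. Formula \eqref{eq:flux}, with $F'$ equal to the characteristic function of $]t-\delta,t[$, gives
\[
\int_{\{t-\delta<G<t\}}|\nabla G|^2\,dx\le\sigma\delta\,.
\]
By Lemma \ref{lem:level} applied to $-G$, we have $s'\ge s^{d-1}$ almost everywhere on $\{s>0\}$. Since $s$ is nondecreasing, it follows that
\begin{equation}\label{eq:mono}
t\mapsto\Gamma(s(t))-t\quad\text{is nondecreasing on }\{s>0\}\,.
\end{equation}
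The limit of this function as $t\to T$ is at most $\Gamma(r)$. For $d\ge3$ this holds because $\Gamma<0$ and $T=-\Gamma(r)$, and for $d=2$ it follows from \eqref{eq:Ginf}. Therefore $s\le s_*$, and
\begin{equation}\label{eq:in2}
\int(1-h^2)\,dx=\int_0^{t_0}(H^2)'(t)\,|\{G<t\}|\,dt\le\int_0^{t_0}(H^2)'(t)\,|B_{s_*(t)}|\,dt\,.
\end{equation}
Now \eqref{eq:inner} follows from \eqref{eq:H}, \eqref{eq:in1}, and \eqref{eq:in2}. Equality forces $s=s_*$ almost everywhere in $]0,t_0[$, and we let $t\to t_0^-$.
\end{proof}

\section{Lower bound for the gain in the domain}\label{sec4}

Let $D$ be a nonempty bounded open set and let $0\le V\in L^\infty_{\rm loc}(D)$. We denote by $X$ the space of real functions $g\in H^1_0(D)$ with $q_V(g)<+\infty$, normed by $q_V^{1/2}$.

The space $C_c^\infty(D)$ is dense in $X$. Indeed, let $0\le g\in X$ and let $\phi_k\in C_c^\infty(D)$ tend to $g$ in $H^1$. Then the functions $\min(\phi_k^+,g)$ have compact support in $D$, tend to $g$ in $X$, and can be mollified. Hence
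\[
\lambda_*\equiv\lambda_1(D;V)
\]
is the minimum of the Rayleigh quotient on $X$. For $\lambda>0$ we set
\begin{equation}\label{eq:S}
S(\lambda)\equiv\max\Big\{\lambda\int g^2\,dx-q_V(g)\ \colon\ g\in X\,,\ 0\le g\le1\Big\}\,.
\end{equation}
The maximum exists because $X$ is compactly embedded in $L^2(D)$. The function $S$ is finite and convex. It vanishes for $\lambda\le\lambda_*$ and is positive for $\lambda>\lambda_*$. In the latter range we define
\[
a(\lambda)>0\quad\text{by}\quad S(\lambda)=\lambda|B_{a(\lambda)}|\,,\qquad\beta(\lambda)\equiv b(\lambda,a(\lambda))\,.
\]
Our aim is to show that $\beta$ is nondecreasing. The main step is a lower bound on the mass of a maximizer.

\begin{lem}\label{lem:chiti}
If $\lambda>\lambda_*$ and $g$ is a maximizer in \eqref{eq:S}, then $\int g^2\,dx\ge M(\lambda,a(\lambda))$.
\end{lem}

\begin{proof}
We write $S=S(\lambda)$, $a=a(\lambda)$, $y=y_{\lambda,a}$, and $b=b(\lambda,a)$. Fix $0<t<t+\delta<1$. Let $F$ be equal to $0$ on $[0,t]$, equal to $1$ on $[t+\delta,1]$, and affine in between. The Lipschitz function $\tau\mapsto F(\tau)-\tau$ vanishes at $0$ and $1$. Hence $g+\varepsilon(F(g)-g)$ is admissible in \eqref{eq:S} for small $\varepsilon$ of either sign. The first variation gives
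\begin{equation}\label{eq:EL}
\frac1\delta\int_{\{t<g<t+\delta\}}|\nabla g|^2\,dx=\int_D(\lambda-V)\,g\,F(g)\,dx-S\le\lambda\int_{\{g>t\}}g\,dx-S\,.
\end{equation}
The right-hand side is therefore nonnegative. Letting $t\to1^-$, we obtain $|\{g=1\}|\ge|B_a|$.

Let $g^\sharp(|x|)$ be the symmetric decreasing rearrangement of $g$. It belongs to $H^1(\R^d)$, so $g^\sharp$ is continuous on $]0,+\infty[$. It equals $1$ on $]0,a]$. We set
\[
U(s)\equiv\int_a^sg^\sharp(\tau)\tau^{d-1}\,d\tau\,,\qquad Y(s)\equiv\int_a^sy(\tau)\tau^{d-1}\,d\tau\,.
\]
If $|\{g>t\}|=|B_{s(t)}|$, the right-hand side of \eqref{eq:EL} equals $\sigma\lambda U(s(t))$. Thus Lemma \ref{lem:level} gives
\[
1\le|s'(t)|\,\lambda\,s(t)^{1-d}\,U(s(t))\qquad\text{for almost every }t\in\,]0,1[\,.
\]
Let $a\le s_1<s_2$. We integrate over $g^\sharp(s_2)<t<g^\sharp(s_1)$, where $s_1\le s(t)\le s_2$. Since $s$ is monotone, we get
\[
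g^\sharp(s_1)-g^\sharp(s_2)\le\int_{s_1}^{s_2}\lambda s^{1-d}U(s)\,ds\,.
\]
Hence $g^\sharp$ is Lipschitz on $[a,b]$, and
\[
s^{d-1}(g^\sharp)'\ge-\lambda U\,,\qquad s^{d-1}y'=-\lambda Y\qquad\text{almost everywhere in }]a,b[\,.
\]
Since $Y>0$ on $]a,b[$, we deduce that $(g^\sharp Y-yU)'=(g^\sharp)'Y-y'U\ge0$. So $g^\sharp Y\ge yU$, which means that $U/Y$ is nondecreasing. Its limit at $a$ is $1$. Therefore
\[
g^\sharp\ge y\,U/Y\ge y\ge0\qquad\text{on }]a,b[\,,
\]
and the lemma follows by equimeasurability.
\end{proof}

\begin{prop}\label{prop:outer}
Let $0<r<R$ and assume that $\lambda_*\le\lambda_1(B_R)$. Then
\begin{equation}\label{eq:outer}
S(\Lambda)\ge\Lambda|B_\rho|\,.
\end{equation}
If equality holds, then
\begin{equation}\label{eq:outereq}
\lambda_*=\lambda_1(B_R)\qquad\text{and}\qquad\lim_{\lambda\to\lambda_*^+}\frac{S(\lambda)}{\lambda-\lambda_*}=M(\lambda_*,0)\,.
\end{equation}
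\end{prop}

\begin{proof}
The functions $S$, $a$, and $\beta$ are locally Lipschitz on $]\lambda_*,+\infty[$. If $g$ is a maximizer at $\lambda$, then $S(\lambda')\ge S(\lambda)+(\lambda'-\lambda)\int g^2\,dx$ for all $\lambda'$. Hence $S'(\lambda)=\int g^2\,dx$ wherever $S$ is differentiable. By Lemmas \ref{lem:radial} and \ref{lem:chiti},
\begin{equation}\label{eq:beta}
\sigma\beta^{d-1}\,y_{\lambda,a(\lambda)}'(\beta)^2\,\beta'(\lambda)=S'(\lambda)-M(\lambda,a(\lambda))\ge0\qquad\text{for almost every }\lambda>\lambda_*\,.
\end{equation}
So $\beta$ is nondecreasing. As $\lambda\to\lambda_*^+$ we have $a(\lambda)\to0$, and thus $\beta(\lambda)\to j/\sqrt{\lambda_*}\ge R$. Since $\Lambda>\lambda_*$, we obtain
\[
b(\Lambda,a(\Lambda))=\beta(\Lambda)\ge R=b(\Lambda,\rho)\,.
\]
By Lemma \ref{lem:radial} this gives $a(\Lambda)\ge\rho$, which is \eqref{eq:outer}.

If equality holds, then $\beta=R$ on $]\lambda_*,\Lambda]$, and so $j/\sqrt{\lambda_*}=R$. By \eqref{eq:beta} we also have $S'(\lambda)=M(\lambda,a(\lambda))$ almost everywhere in this interval. This quantity tends to $M(\lambda_*,0)$ as $\lambda\to\lambda_*^+$, which proves \eqref{eq:outereq}.
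\end{proof}

\section{The bound for the first eigenvalue}\label{sec5}

The cost in \eqref{eq:inner} and the gain in \eqref{eq:outer} are compared with the same number. We now put the two estimates together.

\begin{prop}\label{prop:ground}
Let $D$ and $V$ be as in Section \ref{sec4}, with $\lambda_1(D;V)\le\lambda_1(B_R)$, and let $0<r<R$. Let $(K,W)$ be an obstacle. Assume that there is $h\in H^1_{\rm loc}(\R^d)$ with $0\le h\le1$, $h=0$ q.e.\ on $K$, and $E(h)\le\Lambda|B_\rho|$. Then
\[
\lambda_1(D\setminus K;V+W)\le\Lambda\,.
\]
If equality holds, then $E(h)=S(\Lambda)=\Lambda|B_\rho|$, and $\max(g,h)=1$ almost everywhere for every maximizer $g$ of \eqref{eq:S} at $\lambda=\Lambda$.
\end{prop}

By Proposition \ref{prop:inner}, such a function $h$ exists whenever the obstacle has radius $r$.

\begin{proof}
Let $g$ be a maximizer, and set $u\equiv\min(g,h)$ and $v\equiv\max(g,h)$. Then $u\in H^1_0(D\setminus K)$. Almost everywhere we have
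\[
|\nabla u|^2+|\nabla v|^2=|\nabla g|^2+|\nabla h|^2\,,\qquad u^2+v^2=g^2+h^2\,,
\]
and $(V+W)u^2\le Vg^2+Wh^2$ in $D$. Therefore
\begin{equation}\label{eq:glue}
q_{V+W}(u)-\Lambda\int u^2\,dx\le E(h)-S(\Lambda)-\int|\nabla v|^2+\Lambda(1-v^2)\,dx\le0\,,
\end{equation}
where we have used Proposition \ref{prop:outer} and $0\le v\le1$. If the left-hand side vanishes, then $E(h)=S(\Lambda)=\Lambda|B_\rho|$ and $v=1$ almost everywhere.

It only remains to check that $u\ne0$. If $u=0$, then $v=1$ by what we have just seen, so $g$ takes only the values $0$ and $1$. Since $g\in H^1(\R^d)$, this gives $g=0$, contrary to $S(\Lambda)>0$.
\end{proof}

\section{From the first eigenvalue to the $N$-th eigenvalue}\label{sec6}

Let $\Omega$, $\bA$, $V$ be as in Theorem \ref{thm:general}. Let $\mathcal N$ be an $N$-dimensional complex subspace of $C^1(\Omega)\cap H^1_0(\Omega)$ such that
\begin{equation}\label{eq:N}
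q_{\bA,V}(w)\le\lambda_0\int|w|^2\,dx\qquad\forall w\in\mathcal N\,.
\end{equation}
To each nonzero family $\mathbf w=(w_1,\dots,w_N)\in\mathcal N^N$ we associate a scalar problem. We set
\[
f\equiv\Big(\sum_k|w_k|^2\Big)^{1/2}\,,\qquad D_{\mathbf w}\equiv\{x\in\Omega\colon f(x)>0\}\,,
\]
and, on $D_{\mathbf w}$,
\[
V_{\mathbf w}\equiv V+\frac{\sum_k|(\nabla-i\bA)w_k|^2-|\nabla f|^2}{f^2}\,.
\]
Since $f\nabla f=\operatorname{Re}\sum_k\overline{w_k}(\nabla-i\bA)w_k$, the Cauchy--Schwarz inequality shows that $V_{\mathbf w}\ge0$. Clearly $V_{\mathbf w}\in L^\infty_{\rm loc}(D_{\mathbf w})$. The function $f$ belongs to $H^1_0(\Omega)$ and is continuous in $\Omega$, so $f\in H^1_0(D_{\mathbf w})$. Moreover,
\begin{equation}\label{eq:f}
q_{V_{\mathbf w}}(f)=\sum_kq_{\bA,V}(w_k)\le\lambda_0\int f^2\,dx\,,\qquad\text{and hence}\qquad\lambda_1(D_{\mathbf w};V_{\mathbf w})\le\lambda_0\,.
\end{equation}
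The transfer principle says that one of these scalar problems is at least as sensitive to the obstacle as the $N$-th eigenvalue.

\begin{theorem}\label{thm:transfer}
Let $(K,W)$ be an obstacle and let $\lambda\in\R$ satisfy $\lambda\le\lambda_N(\Omega\setminus K;\bA,V+W)$. Then there is a nonzero $\mathbf w\in\mathcal N^N$ such that
\[
\lambda\le\lambda_1(D_{\mathbf w}\setminus K;V_{\mathbf w}+W)\,.
\]
Here the eigenvalues of the empty set are $+\infty$.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the space of real Lipschitz functions with compact support in $\Omega\setminus K$. For $\chi\in\mathcal L$ we consider the Hermitian form on $\mathcal N$ given by
\begin{equation}\label{eq:Q}
\begin{split}
Q_\chi(w)&\equiv q_{\bA,V+W}(\chi w)-\lambda\int|\chi w|^2\,dx\\
&=\int_\Omega\chi^2\Big(|(\nabla-i\bA)w|^2+(V+W-\lambda)|w|^2\Big)+\frac12\nabla(\chi^2)\cdot\nabla|w|^2+|\nabla\chi|^2|w|^2\,dx\,.
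\end{split}
\end{equation}
None of these forms is negative definite. Otherwise $\chi\mathcal N$ would be an $N$-dimensional space of test functions with Rayleigh quotient less than $\lambda$.

The same is true of their convex combinations. Indeed, given $\chi_1,\dots,\chi_m\in\mathcal L$ and $\theta_1,\dots,\theta_m\ge0$, set $\chi\equiv(\sum_l\theta_l\chi_l^2)^{1/2}$. Then $\chi\in\mathcal L$, and $|\nabla\chi|^2\le\sum_l\theta_l|\nabla\chi_l|^2$ almost everywhere. The other terms in \eqref{eq:Q} are linear in $\chi^2$. Hence
\[
Q_\chi\le\sum_l\theta_lQ_{\chi_l}\,.
\]

Thus the convex hull of $\{Q_\chi\colon\chi\in\mathcal L\}$ is disjoint from the open convex cone of negative definite forms. By the separation theorem, there is a nonzero linear functional $\ell$ on the Hermitian forms of $\mathcal N$ which is nonpositive on this cone and nonnegative on every $Q_\chi$.

In a basis of $\mathcal N$ we have $\ell(Q)=\operatorname{tr}(\gamma Q)$ for a nonzero positive semidefinite matrix $\gamma$. Diagonalizing $\gamma$, we can write $\ell(Q)=\sum_kQ(w_k)$ for a nonzero $\mathbf w\in\mathcal N^N$. So
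\[
\sum_kQ_\chi(w_k)\ge0\qquad\forall\chi\in\mathcal L\,.
\]
Now let $\psi\in C_c^\infty(D_{\mathbf w}\setminus K)$ be real, and take $\chi\equiv\psi/f\in\mathcal L$. Since
\[
|\nabla\psi|^2=\chi^2|\nabla f|^2+\frac12\nabla(\chi^2)\cdot\nabla(f^2)+f^2|\nabla\chi|^2\,,
\]
summing \eqref{eq:Q} over $k$ gives
\[
0\le\sum_kQ_\chi(w_k)=\int_{D_{\mathbf w}}|\nabla\psi|^2+(V_{\mathbf w}+W-\lambda)\psi^2\,dx\,.
\]
As $\psi$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general} and of inequality \eqref{eq:main}]
Let $R'\in\,]r,R[$ and let $\lambda_0\equiv\lambda_1(B_{R'})$. Then $\lambda_0>\lambda_N(\Omega;\bA,V)$, so there is an $N$-dimensional space $\mathcal N\subseteq C_c^\infty(\Omega)$ satisfying \eqref{eq:N}. By \eqref{eq:f} and Propositions \ref{prop:inner} and \ref{prop:ground},
\[
\lambda_1(D_{\mathbf w}\setminus K;V_{\mathbf w}+W)\le\lambda_1(\A(r,R'))\qquad\text{for every nonzero }\mathbf w\in\mathcal N^N\,.
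\]
Theorem \ref{thm:transfer} then gives $\lambda_N(\Omega\setminus K;\bA,V+W)\le\lambda_1(\A(r,R'))$, and we let $R'\to R$. Inequality \eqref{eq:main} is the case $\bA=0$, $V=W=0$.
\end{proof}

\section{The case of equality}\label{sec7}

We complete the proof of Theorem \ref{thm:main}. Polar sets do not affect the spaces $H^1_0$, so the configurations described there give equality. Conversely, assume that $\Omega$ and $\R^d\setminus K$ are connected and that $\lambda_N(\Omega\setminus K)=\Lambda$.

Let $\mathcal N$ be spanned by the first $N$ eigenfunctions of $\Omega$, which are bounded and real analytic in $\Omega$. Then \eqref{eq:N} holds with $\lambda_0=\lambda_N(\Omega)=\lambda_1(B_R)$. We apply Theorem \ref{thm:transfer} with $\lambda=\Lambda$. It gives $\mathbf w$ such that equality holds in Proposition \ref{prop:ground} for $D_{\mathbf w}$, $V_{\mathbf w}$, and $h=H(G)$. We use the notation of Section \ref{sec4} for this domain and this potential. By Propositions \ref{prop:ground} and \ref{prop:outer}, \eqref{eq:outereq} holds. In particular $\lambda_*=\lambda_0$, and by \eqref{eq:f} the function $f$ minimizes the Rayleigh quotient in $X$.

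\subsection{The domain}

Let $\phi(x)\equiv y_{\lambda_0,0}(|x|)$ in $B_R$ and $\phi\equiv0$ elsewhere, so that $\|\phi\|_2^2=M(\lambda_0,0)$. Testing \eqref{eq:S} with $f/\|f\|_\infty$ gives $S(\lambda)\ge(\lambda-\lambda_0)\|f\|_2^2/\|f\|_\infty^2$. By \eqref{eq:outereq},
\begin{equation}\label{eq:rev}
\|f\|_2\le\|f\|_\infty\|\phi\|_2\,.
\end{equation}

Next we test the Euler--Lagrange equation of $f$ with $\eta\min(f/\varepsilon,1)$, where $0\le\eta\in C_c^\infty(\R^d)$. We drop the nonnegative terms containing $V_{\mathbf w}$ and $|\nabla f|^2$, and we let $\varepsilon\to0$. This shows that $\Delta f+\lambda_0f\ge0$ in the sense of distributions in $\R^d$.

Let $m(s)$ be the mean of a mollification of $f$ over the sphere of radius $s$ about $x\in\Omega$, and let $y=y_{\lambda_0,0}$. Then $(s^{d-1}(m'y-my'))'\ge0$ on $]0,R[$, and so $m\ge m(0)y$ there. We multiply by $\sigma s^{d-1}y$, integrate, and remove the mollification. We obtain
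\[
\int f(\xi)\,\phi(\xi-x)\,d\xi\ge f(x)\,\|\phi\|_2^2\qquad\forall x\in\Omega\,.
\]
The left-hand side is continuous in $x\in\R^d$. Passing to the limit along a maximizing sequence for $f$ and using \eqref{eq:rev}, we find $p\in\overline\Omega$ such that
\[
\int f(\xi)\,\phi(\xi-p)\,d\xi\ge\|f\|_\infty\|\phi\|_2^2\ge\|f\|_2\|\phi\|_2\,.
\]
After a translation we may assume that $p=0$. Equality holds in the Cauchy--Schwarz inequality, so $f$ is a positive multiple of $\phi$ almost everywhere.

Since $f^2$ is analytic and not identically zero in the connected set $\Omega$, it follows that $\Omega\subseteq B_R$. Since $\phi\in H^1_0(\Omega)$ is continuous and positive in $B_R$, the set $B_R\setminus\Omega$ is polar. Thus $\Omega$ and $B_R$ have the same spectrum, and $\lambda_N(\Omega)=\lambda_1(B_R)$ forces $N=1$.

\subsection{The hole}

We now know that $D_{\mathbf w}=\Omega$, $V_{\mathbf w}=0$, and $X=H^1_0(B_R)$. The function $g(x)\equiv y_{\Lambda,\rho}(|x|)$ on $B_R$ satisfies
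\[
\Lambda\int g^2\,dx-\int|\nabla g|^2\,dx=\Lambda|B_\rho|=S(\Lambda)\,,
\]
so it is a maximizer. By Proposition \ref{prop:ground} we have $\max(g,h)=1$, that is, $G\ge t_0$ almost everywhere outside $B_\rho$. By Proposition \ref{prop:inner} we have $|\{G<t_0\}|=|B_\rho|$, so $G<t_0$ almost everywhere in $B_\rho$. Hence the trace of $G$ on $\partial B_\rho$ is $t_0$.

By quasi-continuity, $G\ge t_0$ q.e.\ outside $\overline{B_\rho}$. So $K\setminus\overline{B_\rho}$ is polar, it is not charged by $\mu$, and $G$ is harmonic outside $\overline{B_\rho}$. By \eqref{eq:Ginf} and the maximum principle,
\[
G(x)=\Gamma(|x|)-\Gamma(r)\qquad\text{for }|x|>\rho\,.
\]
By analyticity, this identity extends to the connected open set $\R^d\setminus(K\cup\{0\})$. Since $G\ge0$ and $K$ is closed, we get $\overline{B_r}\subseteq K$.

These two sets have the same capacity, so by uniqueness they have the same equilibrium measure. Therefore $G>0$ everywhere outside $\overline{B_r}$. As $G=0$ q.e.\ on $K$, the set $K\setminus\overline{B_r}$ is polar. This completes the proof of Theorem \ref{thm:main}.\qed

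\section{The bound in terms of the condenser capacity}\label{sec8}

We now prove Theorem \ref{thm:cond}, with $r$ and $R$ as in its statement. Let $P_K\in H^1_0(\Omega)$ be the capacitary potential of $K$ in $\Omega$. In this section we redefine
\[
T\equiv\Gamma(R)-\Gamma(r)=\frac{\sigma}{\mathrm{Cap}_\Omega(K)}\,,\qquad G\equiv T(1-P_K)\,.
\]
Then $0\le G\le T$, $G=0$ q.e.\ on $K$, $G=T$ outside $\Omega$, and $\int|\nabla G|^2\,dx=\sigma T$. If $F$ is Lipschitz and $F(0)=0$, then $F(G)-F(T)G/T\in H^1_0(\Omega\setminus K)$. Since $G$ is harmonic in $\Omega\setminus K$, we get the analog of \eqref{eq:flux}:
\begin{equation}\label{eq:flux2}
\int F'(G)|\nabla G|^2\,dx=\sigma F(T)\,.
\end{equation}

For $0<t<T$ let $m(t)\equiv|\{G<t\}|=|B_{s(t)}|$ and $m_*(t)\equiv|B_{s_*(t)}|$. As in Section \ref{sec3}, formula \eqref{eq:flux2} and Lemma \ref{lem:level} give \eqref{eq:mono} and
\begin{equation}\label{eq:m}
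m'\ge\sigma s^{2d-2}\quad\text{almost everywhere}\,,\qquad\text{whereas}\qquad m_*'=\sigma s_*^{2d-2}\,.
\end{equation}
By \eqref{eq:mono}, if $s>s_*$ at some level, then $s>s_*$ at all higher levels. We distinguish two cases.

\medskip
\noindent\emph{Case 1: $s(t_0)\le\rho$.} Then $s\le s_*$ on $]0,t_0]$. Hence $h\equiv H(G)$ satisfies \eqref{eq:in1} and \eqref{eq:in2} with $W=0$, and so $E(h)\le\Lambda|B_\rho|$. Proposition \ref{prop:ground} gives $\lambda_1(\Omega\setminus K)\le\Lambda$.

\medskip
\noindent\emph{Case 2: $s(t_0)>\rho$.} We claim that
\begin{equation}\label{eq:incr}
|m(t)-m(t_0)|\ge|m_*(t)-m_*(t_0)|\qquad\forall t\in\,]0,T[\,.
\end{equation}
If $s(t)>s_*(t)$, then $s>s_*$ between $t$ and $t_0$, and we integrate \eqref{eq:m}. Otherwise $t<t_0$, and \eqref{eq:incr} follows from $m(t)\le m_*(t)$ and $m(t_0)>m_*(t_0)$.

We now transplant the whole ground state of the shell. Let $Z(t)\equiv z(s_*(t))$ for $0\le t\le T$, and let $u\equiv Z(G)$. Since $Z(0)=Z(T)=0$, we have $u\in H^1_0(\Omega\setminus K)$. By \eqref{eq:flux2},
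\[
\int|\nabla u|^2\,dx=\sigma\int_0^TZ'^2\,dt=\Lambda\int_{\A(r,R)}z^2\,dx\,.
\]
The function $(Z^2)'$ has integral zero, and it has the sign of $t_0-t$. Hence \eqref{eq:incr} gives
\[
\int u^2\,dx=\int_0^T(Z^2)'(t)\big(m(t_0)-m(t)\big)\,dt\ge\int_0^T(Z^2)'(t)\big(m_*(t_0)-m_*(t)\big)\,dt=\int_{\A(r,R)}z^2\,dx\,.
\]
Thus $\lambda_1(\Omega\setminus K)\le\Lambda$ in this case as well.\qed

\end{document}
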